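\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Ac{\mathcal{A}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Nc{\mathcal{N}}
\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\bY{\mathbf{Y}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Sharp asymptotics for budget control in a particle system\\ with default contagion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ banks whose capitals are Brownian motions with drift $\beta$. Each default costs every bank $\alpha/N$, and a regulator distributes one unit of drift so as to maximize the expected number $V_N$ of banks that never default. Bayraktar, Guo, Tang and Zhang bounded $V_N$ up to constants for $\beta\le0$, and conjectured that the budget saves only $o(N)$ banks for $\beta>0$. We find the exact asymptotics in all three regimes, for every $\alpha\ge0$ and every initial law that does not collapse at time zero. If $\beta<0$, then $V_N\to\lceil1/|\beta|\rceil-1$. If $\beta=0$, then $V_N\sim4\sqrt{mN/\pi}$, where $m$ is the capital eventually left in the McKean--Vlasov limit. If $\beta>0$, the budget saves $\frac4\beta\log N+O((\log N)^{2/3})$ banks, whatever the strength of the contagion and whether or not systemic crises occur.
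\end{abstract}

\textit{Key words:} Budget control, default contagion, hitting times, McKean--Vlasov equation, systemic risk, Up the River problem.

\medskip
\textit{AMS 2020 Mathematics Subject Classification:} 60K35, 60H30, 91G45, 93E20.

\section{Introduction}

Particle systems that interact through hitting times are a standard model of contagion in large financial networks \cite{HLS,NS}. They also arise in neuroscience \cite{DIRT} and in the supercooled Stefan problem \cite{DNS,CRS}. We ask how many banks a regulator with a fixed budget can save in such a system. This problem was posed by Bayraktar, Guo, Tang and Zhang \cite{BGTZ}. A different bailout problem for the same dynamics is studied in \cite{CRR1}.

Fix $\alpha\ge0$, $\beta\in\R$ and a probability measure $\theta$ on $[0,\infty)$. Let $Z^1,\dots,Z^N$ be i.i.d.\ with law $\theta$, let $B^1,\dots,B^N$ be Brownian motions independent of them and of each other, and let $(\Fc_t)$ be the filtration generated by all of these. A \emph{strategy} is a progressively measurable process $\phi$ with $\phi^i_t\ge0$ and $\sum_i\phi^i_t\le1$. The capitals are
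\begin{equation}\label{eq:particle}
X^i_t=Z^i+\beta t+B^i_t+\int_0^t\phi^i_s\,ds-\frac\alpha N\sum_{j=1}^N\1_{\{\tau_j\le t\}},\qquad \tau_i=\inf\{t\ge0:X^i_t\le0\}.
\end{equation}
As in \cite{BGTZ}, we take the minimal solution, that is, the one with the fewest defaults at every time. Let $S^\phi$ be the number of banks with $\tau_i=\infty$, and put
\[
V_N=\sup_\phi\E S^\phi,\qquad V^0_N=\E S^{0}.
\]
The uncontrolled system is associated with the McKean--Vlasov equation
\begin{equation}\label{eq:MV}
X_t=Z+\beta t+B_t-\alpha\Lambda_t,\qquad \Lambda_t=\P(\tau\le t),\qquad \tau=\inf\{t\ge0:X_t\le0\},
\end{equation}
where $Z$ has law $\theta$. Again $\Lambda$ denotes the minimal solution. It may jump, and its jumps are the systemic crises of the model.

The main theorem of \cite{BGTZ} on budget control has three parts.
\begin{itemize}
\item For $\beta<0$, one has $V_N\le2/|\beta|$.
\item For $\beta=0$ and compactly supported $\theta$, the order of $V_N$ is $\sqrt N$. The upper and lower constants do not match.
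\item For $\beta>0$ and $\alpha=0$, one has $V_N-V^0_N=o(N)$. The same is conjectured there for $\alpha>0$.
\end{itemize}
The case $\alpha=\beta=0$, $\theta=\delta_1$ is Aldous' Up the River problem \cite{Ald}, for which Tang and Tsai \cite{TT} proved $V_N\sim4\sqrt{N/\pi}$.

Theorem \ref{thm:main} replaces each of the three statements by an exact asymptotic formula. The hardest case is $\beta>0$. There the gain $V_N-V^0_N$ turns out to be logarithmic, so it lies far below the $\sqrt N$ resolution of the mean-field approximation. One has to show that the regulator cannot exploit a bank whose default would trigger a large cascade. We do this by comparing the effect of helping one chosen bank with the effect of briefly lifting all banks by $\alpha/N$. The second effect is controlled by the variance of $S^0$.

The variance bound comes from a stability estimate for \eqref{eq:MV}, Proposition \ref{prop:stab}. Its proof uses a time-stepping scheme of the kind studied in \cite{KRSS,CRR2}, together with barrier comparisons as in \cite{DT,CRS,BGTZ}. Concentration at rate $N^{-1/2}$ is proved in \cite{BFH} under a weak feedback condition. Uniqueness results that allow jumps are in \cite{DNS,Mun}, and quantitative stability is the subject of the recent preprint \cite{QS}, whose statements we have not been able to compare with ours. We use Proposition \ref{prop:stab} only as a tool, prove it in full, and claim no priority for it.

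\paragraph{A word on notations.}
We write
\[
a=\alpha/N,\qquad Y^i_t=Z^i+\beta t+B^i_t,\qquad A^i_t=\int_0^t\phi^i_s\,ds,\qquad \bY=(Y^1,\dots,Y^N),
\]
and $Y$ for a generic copy of $Y^1$. For a scalar function $h$, the notation $\bY+h$ means that $h$ is added to every coordinate. The standard normal distribution function and density are $\Nc$ and $\varphi$. Constants $c,C>0$ never depend on $N$ or $\phi$, and $N$ is always large. We abbreviate ``with probability at least $1-CN^{-10}$'' to w.o.p.

\medskip
Section \ref{sec:results} contains the statements. The stability estimate is proved in Section \ref{sec:stab}, the cases $\beta\le0$ in Section \ref{sec:nonpos}, and the case $\beta>0$ in Section \ref{sec:pos}.

\section{Preliminaries and main results}\label{sec:results}

\subsection{Preliminaries}

Given paths $y=(y^1,\dots,y^N)$ and a non-decreasing right-continuous function $\nu\ge0$, set
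\[
\Gamma_t(\nu)=\#\{i:y^i_s\le a\nu_s\text{ for some }s\le t\}.
\]
Iterating the monotone map $\Gamma$ from $0$ gives its least fixed point $n=n(y)$, see \cite{CRS,BGTZ}. We call $\nu$ a \emph{supersolution} if $\Gamma(\nu)\le\nu$. The iteration shows that
\begin{equation}\label{eq:comp}
n\le\nu\quad\text{for every supersolution }\nu.
\end{equation}
The same principle holds for \eqref{eq:MV}, with probabilities in place of counts. Put $\Sc(y)=N-n_\infty(y)$. This is a non-decreasing function of $y$, and $S^\phi=\Sc(\bY+A)$. We call $an_t$ the \emph{barrier}. It never exceeds $\alpha$.

Suppose that $\phi$ vanishes after time $T$. By Girsanov's theorem there is a measure $\Q$ under which $W=B+A$ is an $(\Fc_t)$-Brownian motion. Thus the controlled system is an uncontrolled one under $\Q$. Since $|\phi_t|\le1$, the density $\Ec_t=\exp(\int_0^t\phi\cdot dW-\frac12\int_0^t|\phi|^2ds)$ of $\P$ with respect to $\Q$ satisfies
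\begin{equation}\label{eq:girs}
\E_\Q\Ec_T^q\le e^{q(q-1)T/2}\quad(q\ge1),\qquad\text{and so}\qquad \P(E)\le e^{T/2}\Q(E)^{1/2}
\end{equation}
for every event $E$.

\begin{lemma}\label{lem:life}
Let $\beta\ge0$, let $\varrho$ be a stopping time, and let $(e_t)_{t\ge\varrho}$ be adapted, continuous, non-negative and non-decreasing. Let $\varrho+\zeta$ be the first zero after $\varrho$ of $\xi_t=e_t+\beta(t-\varrho)+B_t-B_\varrho$. Then, with all probabilities and expectations restricted to $\{\varrho<\infty\}$,
\[
\P(\zeta=\infty)\le2\beta\,\E e_\infty,\qquad \P(\zeta\ge s)\le Cs^{-1/2}\,\E e_\infty\quad(0<s\le1).
\]
\end{lemma}

\begin{proof}
Let $q>0$ and $\kappa=\beta+\sqrt{\beta^2+2q}$. The process $\exp(-q(t-\varrho)-\kappa\xi_t)+\kappa e_t$, stopped at $\varrho+\zeta$, is a submartingale whose initial value is at least $1$. Hence $\E[1-e^{-q\zeta}]\le\kappa\,\E e_\infty$. Let $q\to0$, or take $q=1/s$.
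\end{proof}

Our only hypothesis says that the initial cascade does not remove the whole system.

\begin{assumption}\label{ass}
There is $x_0\in(0,1]$ such that $\theta([0,\alpha x_0])<x_0$.
\end{assumption}

Under this assumption we can fix $t_A>0$ with $\P(\min_{[0,t_A]}Y\le\alpha x_0)<x_0$. Hoeffding's inequality and \eqref{eq:comp} give
\begin{equation}\label{eq:reserve}
\Lambda_{t_A}\le x_0,\qquad \P\big(n_{t_A}(\bY)>x_0N\big)\le e^{-cN}.
\end{equation}
Moreover, the event
\[
\Rc=\Big\{\min_{[0,t_A]}Y>\alpha x_0,\ \ \alpha+2\le Y_{t_A}\le\alpha+3\Big\}
\]
has positive probability. Outside the exceptional event in \eqref{eq:reserve}, a bank whose path lies in $\Rc$ is solvent at time $t_A$.

\subsection{Main results}

For $\beta=0$ define
\begin{equation}\label{eq:m}
m=\lim_{t\to\infty}\E[X_t;\,\tau>t]=\E Z-\E Y_\tau.
\end{equation}
The equality follows by optional stopping, since $\tau<\infty$ and $0\le Y_\tau\le\alpha$. So $m$ is finite if and only if $\E Z$ is. If $\Lambda$ is continuous and $\Lambda_0=0$, then $Y_\tau=\alpha\Lambda_\tau$ with $\Lambda_\tau$ uniform, and $m=\E Z-\alpha/2$. This computation goes back to \cite{HLS}.

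\begin{theorem}\label{thm:main}
Let $\alpha\ge0$ and let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] Let $\beta<0$ and $k_\beta=\lceil1/|\beta|\rceil-1$. Then $S^\phi\le k_\beta$ almost surely for all $N$ and $\phi$, and
\[
\lim_{N\to\infty}V_N=k_\beta.
\]
\item[(ii)] Let $\beta=0$. Then $m\in(0,\infty]$ and
\[
\lim_{N\to\infty}\frac{V_N}{\sqrt N}=4\sqrt{\frac m\pi}.
\]
\item[(iii)] Let $\beta>0$. Then $\Lambda_\infty<1$, $V^0_N=(1-\Lambda_\infty)N+O(\sqrt N)$, and
\[
V_N-V^0_N=\frac4\beta\log N+O\big((\log N)^{2/3}\big).
\]
\end{enumerate}
\end{theorem}

No density, moment or smallness condition is imposed. Contagion affects the leading term in (ii), through $m$, but it affects neither the limit in (i) nor the leading gain in (iii). Part (iii) contains the conjecture of \cite{BGTZ}. We do not know the true order of its error term.

For $\gamma\in(0,1]$, let $\Lambda^\pm$ and $m^\pm$ be defined as $\Lambda$ and $m$, with $Z$ replaced by $Z\pm\alpha\gamma$. By comparison, $\Lambda^+\le\Lambda\le\Lambda^-$ and $m^-\le m\le m^+$. The next result does not need Assumption \ref{ass}.

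\begin{proposition}\label{prop:stab}
Let $\beta\ge0$ and $\gamma\in(0,1]$.
\begin{enumerate}
\item[(a)] With probability at least $1-4e^{-2N\gamma^2}$, we have $\Lambda^+_t-\gamma\le n_t(\bY)/N\le\Lambda^-_t+\gamma$ for all $t$.
\item[(b)] If $\beta>0$, then $\Lambda^-_\infty-\Lambda^+_\infty\le C\gamma$ with $C=C(\alpha,\beta)$. If $\beta=0$ and $\E Z<\infty$, then $m^+-m^-\le2\alpha\gamma$.
\end{enumerate}
In particular, for $\beta>0$ and every $p<\infty$,
\begin{equation}\label{eq:conc}
\big\|\Sc(\bY)-(1-\Lambda_\infty)N\big\|_{L^p}\le C_p\sqrt N.
\end{equation}
\end{proposition}

Assumption \ref{ass} is necessary for the order $\sqrt N$ in (ii). Indeed, if it fails, then $\P(Z-\alpha\gamma\le\alpha x)>x$ for all $x\in[0,1)$, which forces $\Lambda^-_0=1$. Part (b) then gives $m=0$. The upper bound in (ii) is proved without the assumption, so $V_N=o(\sqrt N)$.

\section{Proof of Proposition \ref{prop:stab}}\label{sec:stab}

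For $\alpha=0$ the proposition reduces to the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \cite{Mas}: an empirical distribution function of $N$ samples is uniformly within $\gamma$ of its mean with probability at least $1-2e^{-2N\gamma^2}$. So let $\alpha>0$. In this section $Z$ may be any random variable that is bounded below.

Fix a mesh $\delta=2^{-j}$. Start from $\lambda_0=0$ and the sure event $\Ac_0$, and define
\begin{gather*}
J_k(x)=\P(\Ac_k,\ Y_{(k+1)\delta}\le x),\qquad
\lambda_{k+1}=\min\{x\in[\lambda_k,1]:\lambda_k+J_k(\alpha x)\le x\},\\
\Ac_{k+1}=\Ac_k\cap\{Y_{(k+1)\delta}>\alpha\lambda_{k+1}\}.
\end{gather*}
Since $J_k$ is continuous, equality holds at the minimum, and $\P(\Ac_k)=1-\lambda_k$.

\begin{lemma}\label{lem:scheme}
The sequence $(\lambda_k)$ decreases when $Z$ increases. The functions $\lambda^\delta(t)=\lambda_{\lfloor t/\delta\rfloor}$ increase as $\delta\downarrow0$, and the right-continuous version of their limit is $\Lambda$.
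\end{lemma}

\begin{proof}
By induction on $k$, the sequence $(\lambda_k)$ is the least non-decreasing non-negative sequence $(\ell_k)$ such that $\P(Y_{j\delta}\le\alpha\ell_j\text{ for some }1\le j\le k)\le\ell_k$ for all $k$. This gives both monotonicity claims. It also shows that $\lambda^\delta$ lies below every solution or supersolution of \eqref{eq:MV}.

Let $\ell$ be the right-continuous version of the limit, and let $\tau$ be the first time that $Y\le\alpha\ell$. A path removed by the scheme before time $t$ has $\tau\le t$, so $\ell_t\le\P(\tau\le t)$. Conversely, by the strong Markov property there are almost surely dyadic times $q>\tau$, arbitrarily close to $\tau$, with $Y_q<Y_\tau\le\alpha\ell_\tau$. For small $\delta$ the path is then removed by time $q$. Hence $\P(\tau\le t)\le\ell_t$. So $\ell$ is a solution, and it is minimal.
\end{proof}

Let $\psi(x)=\int_0^xe^{-2\beta y}dy$, so that $\psi(Y)$ is a martingale, and set
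\[
M_t(Z)=\E[\psi(Y_t);\,\tau>t]+\int_0^{\Lambda_t}\psi(\alpha y)\,dy.
\]

\begin{lemma}\label{lem:L1}
Let $Z'\le Z$, and assume $\E Z<\infty$ if $\beta=0$. At every common continuity point $t>0$ of $\Lambda$ and $\Lambda'$,
\[
M_t(Z)-M_t(Z')\le\E[\psi(Z)-\psi(Z')].
\]
\end{lemma}

\begin{proof}
Primes refer to $Z'$. Put $b_k=\alpha\lambda_k\le b'_k$ and
\[
U_k(x)=\P(\Ac_k,\ Y_{k\delta}>x),\qquad \kappa_k(x)=\frac{(b'_k-x)^+-(b_k-x)^+}\alpha,\qquad g_k=U_k-U'_k-\kappa_k.
\]
Then $\int g_k\psi'$ is the analogue of $M_t(Z)-M_t(Z')$ for the scheme. Also $g_0\ge0$ and $\int g_0\psi'=\E[\psi(Z)-\psi(Z')]$. We show that $\int g_k^+\psi'$ is almost non-increasing in $k$.

Let $Pf(x)=\E f(x-\beta\delta-B_\delta)$. For $x\le b_{k+1}$ we have $g_{k+1}(x)=0$. For $x>b_{k+1}$ we have $U_{k+1}(x)=PU_k(x)$. Moreover, for all $x$,
\[
U'_{k+1}(x)+(b'_{k+1}-x)^+/\alpha\ \ge\ PU'_k(x)+(b'_k-x)^+/\alpha.
\]
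Indeed, this is an equality for $x\ge b'_{k+1}$. For smaller $x$ the left side is $1-x/\alpha$, and the inequality follows from $PU'_k=1-\lambda'_k-J'_k$ and the minimality of $\lambda'_{k+1}$. Therefore
\[
g_{k+1}^+\le\big(P(U_k-U'_k)-\kappa_k\big)^+\le R^+,\qquad\text{where }R=P(g_k^++\kappa_k)-\kappa_k.
\]
The martingale property of $\psi(Y)$ gives $\int R\psi'=\int g_k^+\psi'$. Hence
\begin{equation}\label{eq:step}
\int g^+_{k+1}\psi'\le\int g^+_k\psi'+\int R^-\psi'.
\end{equation}

We bound $R^-$ in two ways. First, $\kappa_k$ is non-increasing and $\beta\ge0$, so
\[
R(x)\ge\E\kappa_k(x-B_\delta)-\kappa_k(x)\ge-\alpha^{-1}\E(B_\delta-|x-b_k|)^+.
\]
Second,
\[
R\ge P(U_k-U'_k)-\kappa_k\ge(1-\lambda_k-J_k)-(1-\lambda'_k)-(\lambda'_k-\lambda_k)=-J_k.
\]
Now $J_k(b_k)\le\lambda_{k+1}-\lambda_k$. Shifting the last Gaussian increment and applying H\"older's inequality, we get $J_k(b_k+r\sqrt\delta)\le e^{3r^2/2}(\lambda_{k+1}-\lambda_k)^{3/4}$. Use the second bound where $|x-b_k|\le r\sqrt\delta$ and the first one elsewhere. This gives
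\[
\int R^-\psi'\le C_r\sqrt\delta\,(\lambda_{k+1}-\lambda_k)^{3/4}+\delta\,\eps(r),\qquad \lim_{r\to\infty}\eps(r)=0.
\]
The sum of these errors over $k<\lfloor t/\delta\rfloor$ is at most $C_r\sqrt\delta\,(t/\delta)^{1/4}+t\eps(r)$. Let $\delta\to0$ and then $r\to\infty$ in the sum of \eqref{eq:step}. The scheme quantities converge to $M_t(Z)$ and $M_t(Z')$, because $\Ac_{\lfloor t/\delta\rfloor}\supset\{\tau>t\}$ and the probabilities of these events converge by Lemma \ref{lem:scheme}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
(b) As $t\to\infty$, the quantity $M_t(Z)$ tends to $m+\alpha/2$ if $\beta=0$. It tends to $\frac1{2\beta}\big(1-\int_0^{\Lambda_\infty}e^{-2\alpha\beta y}dy\big)$ if $\beta>0$. Apply Lemma \ref{lem:L1} to $Z-\alpha\gamma\le Z+\alpha\gamma$.

(a) The first time that $Y^i\le\alpha(\Lambda^-+\gamma)$ has distribution function $\Lambda^-$. By the DKW inequality, $N(\Lambda^-+\gamma)$ is a supersolution with probability at least $1-2e^{-2N\gamma^2}$. This gives the upper bound.

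For the lower bound, run the scheme for $Z+\alpha\gamma$. The events
\[
\Ac_k^c\cup\{Y_{(k+1)\delta}+\alpha\gamma\le\alpha x\},\qquad k\ge0,\quad x\in[\lambda_k,\lambda_{k+1}],
\]
are totally ordered by inclusion. So, with probability at least $1-2e^{-2N\gamma^2}$, each of them has empirical frequency at least its probability minus $\gamma$. On this event we show by induction that $n_{k\delta}/N+\gamma\ge\lambda_k$. Assume this up to $k$, and suppose that $x=n_{(k+1)\delta}/N+\gamma<\lambda_{k+1}$. Every bank in the event indexed by $(k,x)$ has defaulted by time $(k+1)\delta$. That event has probability greater than $x$. Thus $n_{(k+1)\delta}/N>x-\gamma$, a contradiction. The events $\{n/N+\gamma\ge\lambda^\delta\}$ decrease as $\delta\downarrow0$, and Lemma \ref{lem:scheme} gives the lower bound.

Finally, (a) and (b) give a sub-Gaussian tail on the scale $\sqrt N$, which implies \eqref{eq:conc}.
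\end{proof}

\section{Proof of Theorem \ref{thm:main} (i) and (ii)}\label{sec:nonpos}

\subsection{Case of $\beta<0$}

Let $I$ be a set of $k$ banks with $k|\beta|\ge1$. Then $\sum_{i\in I}X^i_t\le\sum_{i\in I}(Z^i+B^i_t)$, and the right side reaches zero almost surely. So the banks of $I$ cannot all survive, and $S^\phi\le k_\beta$.

Conversely, let $k=k_\beta\ge1$, so that $\beta+1/k>0$. Fix $R>0$ and do nothing until time $t_A+1$. By \eqref{eq:reserve}, with probability tending to one there are then $k$ solvent banks with $Y^i_{t_A+1}\ge\alpha+R$. Give each of them the drift $1/k$ from then on. With probability at least $1-ke^{-2(\beta+1/k)R}$ they all stay above $\alpha$, and hence survive. Let $N\to\infty$ and then $R\to\infty$. \qed

\subsection{Case of $\beta=0$}

By \eqref{eq:reserve}, a path in $\Rc$ that stays above $\alpha$ on $[t_A,t]$ has $\tau>t$ and $X_t\ge Y_t-\alpha$. Optional stopping gives $m\ge2\P(\Rc)>0$.

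\paragraph{Upper bound.}
We may assume $\E Z<\infty$. Fix $T$ and let $R_T=N^{-1}\sum_iX^i_T\1_{\{\tau_i>T\}}$. We first argue as in \cite{TT}. The function $\Psi(s,x)=\P(|B_s|<x)$ solves the heat equation on $x>0$, vanishes at $x=0$, and satisfies $0\le\partial_x\Psi\le\sqrt{2/(\pi s)}$. Ignore all contagion after time $T$, which can only help. It\^o's formula then bounds the expected number of banks solvent at time $T+s$, and gives
\[
\E S^\phi\le\sqrt{\frac2{\pi s}}\,N\,\E R_T+\int_0^s\sqrt{\frac2{\pi r}}\,dr.
\]
Minimizing over $s$, we get $\E S^\phi\le4\sqrt{N\,\E R_T/\pi}$.

Fix $\gamma$, and let $m_T^+$ be the expectation in \eqref{eq:m} at time $T$ for the initial value $Z+\alpha\gamma$. In the uncontrolled system, the lower bound in Proposition \ref{prop:stab}(a) shows that $X^i\le Y^i+\alpha\gamma-\alpha\Lambda^+$ for all $i$, with probability tending to one. The processes on the right are i.i.d. By the law of large numbers, $R_T\le m_T^++\gamma$ with probability tending to one. By \eqref{eq:girs}, this remains true uniformly in $\phi$. The variables $R_T\le T+N^{-1}\sum_i(Z^i+|B^i_T|)$ are uniformly integrable, so $\limsup_N\sup_\phi\E R_T\le m^+_T+\gamma$. Let $T\to\infty$ and then $\gamma\to0$, using Proposition \ref{prop:stab}(b).

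\paragraph{Lower bound.}
Fix $0<m'<m$, and let $\tau^-$ be the first time that $Y\le\alpha(\Lambda^-+\gamma)$. We can choose $\gamma$, $T_0$ and $R$ so that
\[
\E\big[Y_{T_0}-\alpha;\ \alpha<Y_{T_0}\le\alpha+R,\ \tau^->T_0\big]>m'.
\]
If $\E Z<\infty$, this follows from Proposition \ref{prop:stab}(b) and $\P(\tau^->T_0)\to0$. If $\E Z=\infty$, the expectation is infinite for $R=\infty$. Do nothing until time $T_0$. By Proposition \ref{prop:stab}(a), with probability tending to one the solvent banks with $y_i=Y^i_{T_0}-\alpha\in(0,R]$ satisfy $\sum y_i\ge m'N$. We condition on such a configuration and consider only these banks.

Set $x^i_t=N^{-1/2}(Y^i_{T_0+Nt}-\alpha)$. These are independent Brownian motions, and a bank survives if $x^i$ plus its rescaled injection stays positive. In the new units, the regulator can inject a total of $\sqrt N\,h$ in a period of length $h$.

Our strategy is not the push-the-laggard rule of \cite{TT}. It adopts some of the banks that approach default, and supports them from then on. Fix $0<t_1<T_1$ and small $\eps,\eta>0$. Call $i$ a \emph{candidate} if $x^i>0$ on $[0,t_1]$ and $x^i_{t_1}>\eps$, and let $\zeta_i$ be its first time at level $\eps$ after $t_1$. Let $\sqrt Nf_N(s)\,ds$ be the expected number of candidates with $\zeta_i\in ds$.

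Let $p_t$ be the heat kernel. Brownian motion started at $y$ and killed at $0$ has density $p_t(x-y)-p_t(x+y)\ge2xyt^{-1}e^{-y^2/2t}p_t(x)$. It follows that $f_N\ge(1-o(1))m'f^\eps$ on $(t_1,\infty)$, uniformly in the configuration, where
\[
f^\eps(s)=\int_\eps^\infty\frac{2x}{t_1}p_{t_1}(x)\,\frac{x-\eps}{s-t_1}p_{s-t_1}(x-\eps)\,dx\ \xrightarrow[\eps\to0]{}\ (2\pi s^3)^{-1/2}.
\]

Put $r(s)=\sqrt{2/(\pi s)}$. A candidate with $\zeta_i\le T_1$ is adopted at time $\zeta_i$ with probability $\min\{1,(1-\eta)r(\zeta_i)/f_N(\zeta_i)\}$. The extra randomness is harmless, because fixing it gives a strategy and $V_N$ is at least the average payoff. The expected number of adoptions is $\sqrt N I_N$, where
\[
I_N=\int_{t_1}^{T_1}\min\{f_N,(1-\eta)r\}\,ds.
\]

An adopted bank requests the cumulative amount $\hat A^i_t=\eps-\min_{[\zeta_i,t]}x^i$. The mean rate of its requests is $(2\pi(t-\zeta_i))^{-1/2}$. So the mean rate of all requests at time $t$ is at most
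\[
(1-\eta)\sqrt N\int_0^t\frac{r(s)}{\sqrt{2\pi(t-s)}}\,ds=(1-\eta)\sqrt N.
\]
Fix $T_2>T_1$ and divide $[0,T_2]$ into slots of length $h$. The requests made in one slot are paid at a constant rate during the next, and all payments stop if this is unaffordable. After $T_2$, the budget is shared equally among the adopted banks.

The total request in a slot has variance $O(\sqrt N)$. By Chebyshev's inequality, with probability tending to one all payments are affordable, and at most $\bar c\sqrt N$ banks are adopted, where $\bar c=1+\int_0^{T_1}r$. On this event an adopted bank has received at least $\hat A^i_{t-2h}$ by time $t\le T_2$. Suppose that $x^i$ oscillates by less than $\eps$ on every subinterval of $[\zeta_i,T_2]$ of length $2h$. Then $x^i_t$ plus the injection exceeds $x^i_t-\min_{[\zeta_i,t]}x^i\ge0$ on $[\zeta_i,T_2]$. At time $T_2$ this lower bound has the law of $|B_{T_2-\zeta_i}|$, and afterwards the bank has drift at least $1/\bar c$.

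Choose $T_2$ large and then $h$ small. These conditions for survival concern only the increments of $x^i$ after $\zeta_i$, and they hold with probability at least $1-\eta$. The number of adoptions has second moment $O(N)$, so the exceptional event costs $o(\sqrt N)$. Hence the expected number of survivors is at least $(1-\eta)\sqrt NI_N-o(\sqrt N)$. Let $N\to\infty$, then $\eps\to0$, and finally $t_1,\eta\to0$ and $T_1\to\infty$. We obtain
\[
\liminf_{N\to\infty}\frac{V_N}{\sqrt N}\ge\int_0^\infty\min\Big\{\frac{m'}{\sqrt{2\pi s^3}},\sqrt{\frac2{\pi s}}\Big\}\,ds=4\sqrt{\frac{m'}\pi}.
\]
Letting $m'\uparrow m$ finishes the proof. \qed

\section{Proof of Theorem \ref{thm:main} (iii)}\label{sec:pos}

A path in $\Rc$ stays above $\alpha$ after $t_A$ with positive probability, so $\Lambda_\infty<1$. The estimate for $V^0_N$ is contained in \eqref{eq:conc}. It remains to find $V_N-V^0_N$. Set
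\[
T_N=\frac2{\beta^2}\log N,\qquad T=\frac4{\beta^2}\log\log N,\qquad \rho=e^{-\beta^2T/2}=(\log N)^{-2}.
\]
From height $y$, the process $Y$ visits $(-\infty,\alpha]$ with probability at most $e^{-\beta(y-\alpha)}$. Therefore
\begin{equation}\label{eq:return}
\P\Big(\inf_{s\ge t}Y_s\le\alpha\Big)\le e^{\alpha\beta}e^{-\beta^2t/2}.
\end{equation}
So defaults essentially stop at time $T_N$. Until then one unit of capital saves about $2\beta$ banks, which explains the term $2\beta T_N=\frac4\beta\log N$. We prove the lower bound first, and then bound separately the effect of injections after and before time $T$.

\subsection{The lower bound}

Let $d=(\log N)^{-1/2}$ and $\eps=2\alpha e^{\alpha\beta}\rho=O(d^4)$. Do nothing until time $T$, and put $b=an_T$ and $b^+=b+\eps$. By \eqref{eq:return} and Chernoff's bound, w.o.p.\ at most $2e^{\alpha\beta}\rho N$ of the paths $Y^i$ visit $(-\infty,\alpha]$ after time $T$. In that case the barrier stays in $[b,b^+]$ after $T$, with or without further injections.

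Cut $[T+1,T_N-3T]$ into slots of length $d^3$. At the start $t$ of each slot, choose a bank that has not been chosen before, was solvent at time $T$, has stayed above $b^+$ on $[T,t]$, and satisfies $Y^i_t-b^+\in[d,2d]$. Give it the whole budget during the slot.

We check that w.o.p.\ such a bank always exists. Fix one of the $N+1$ possible values of $b^+$. Consider the paths in $\Rc$ that stay above $\alpha+1$ on $[t_A,t-1]$, lie in $[\alpha+2,\alpha+3]$ at time $t-1$, and then reach $b^++[d,2d]$ at time $t$ without touching $b^+$. By the formula for the killed density, their expected number is at least
\[
cN\,t^{-3/2}e^{-\beta^2t/2}d^2\ge c(\log N)^{7/2}.
\]
There are only $O((\log N)^{5/2})$ slots. So the claim follows from \eqref{eq:reserve}, Chernoff's bound and a union bound.

For a bank chosen at time $t$, put $x=Y^i_t-b^+$. Given $\Fc_t$, its uncontrolled path stays above $b$ forever with probability $1-e^{-2\beta(x+\eps)}\le1-e^{-2\beta x}+2\beta\eps$. Let $\xi$ be the height of its controlled path above $b^+$, with time measured from $t$, and let $\zeta$ be the first zero of $\xi$. By It\^o's formula,
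\[
\P(\zeta=\infty\mid\Fc_t)=1-e^{-2\beta x}+2\beta\,\E\Big[\int_0^{d^3\wedge\zeta}e^{-2\beta\xi_s}ds\Bigm|\Fc_t\Big]\ge1-e^{-2\beta x}+2\beta d^3(1-Cd).
\]
Here we used that a Brownian motion stays in $(-d,d)$ for time $d^3$ with probability at least $1-d$. No bank is harmed by the injections, so each slot adds at least $2\beta d^3(1-Cd)$ to the expected number of survivors. Summing over the slots gives
\begin{equation}\label{eq:lower}
V_N-V^0_N\ge\frac4\beta\log N-C\sqrt{\log N}.
\end{equation}

\subsection{Injections after time $T$}

Put $s_1=(\log N/(\rho N))^2$ and $\Dc=\{2^ks_1:k\ge0\}\cap(0,1]$.

\begin{lemma}\label{lem:modulus}
In the uncontrolled system, w.o.p.\ we have $n_\infty-n_T\le C\rho N$ and
\[
n_{t+s}-n_{t-}\le C\rho N\sqrt{(s\vee s_1)\wedge1}\qquad\text{for all }t>T\text{ and }s\in[0,\infty].
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:return}, and it covers $s\ge1$. Also by \eqref{eq:return}, w.o.p.\ there is no default after time $N$.

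Let $s\in\Dc$, $t\in(T+s\mathbb{Z})\cap[T,N]$ and $b\in\{0,a,\dots,Na\}$. If $Y$ visits $[b,b+\sqrt s]$ during $[t,t+s]$, then $Y_{t+s}\in[b-\sqrt s,b+2\sqrt s]$ with conditional probability at least $c$. The density of $Y_{t+s}$ is at most $C\rho$ on $(-\infty,\alpha+2]$. So such a visit has probability at most $C\rho\sqrt s$. Since $\rho N\sqrt s\ge\log N$, Chernoff's bound shows that w.o.p.\ the number of visiting paths is at most $k=C'\rho N\sqrt s$, for all these $s,t,b$ at once.

Take $b=an_{t-}$, and note that $ak\le\sqrt s$. The function equal to $n$ before $t$, to $n_{t-}+k$ on $[t,t+s)$, and to $N\vee(n_{t-}+k)$ afterwards is a supersolution. Thus $[t,t+s)$ contains at most $k$ defaults. A general interval is covered by a bounded number of such intervals of comparable length.
\end{proof}

\begin{proposition}\label{prop:late}
For every strategy $\phi$, we have $\E S^\phi\le\E S^{\phi\1_{[0,T]}}+2\beta T_N+C$.
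\end{proposition}

\begin{proof}
By \eqref{eq:return}, stopping all injections at time $T_N$ loses at most $C$ survivors on average. So assume that $\phi$ vanishes after $T_N$.

Let $n,\tau_j$ refer to the strategy $\phi\1_{[0,T]}$, and let $n',\tau'_j$ refer to $\phi$. Then $\tau_j\le\tau'_j$, and the two systems agree up to time $T$. Put
\[
J=\{j:T<\tau_j<\infty\},\qquad K_t=n_t-n'_t=\#\{j\in J:\tau_j\le t<\tau'_j\},\qquad \Xi=T_N+a\sum_{j\in J}K_{\tau_j}.
\]
Let $j\in J$. After time $\tau_j$, the capital of bank $j$ in the second system is at most
\[
aK_{\tau_j}+A^j_t-A^j_T+Y^j_t-Y^j_{\tau_j}.
\]
Apply Lemma \ref{lem:life} and sum over $j$. For $s\le1$ we get
\begin{equation}\label{eq:expo}
\E K_\infty\le2\beta\,\E\Xi,\qquad \E\,\#\{j\in J:\tau'_j-\tau_j\ge s\}\le Cs^{-1/2}\,\E\Xi.
\end{equation}

By \eqref{eq:girs}, the conclusions of Lemma \ref{lem:modulus} hold for $n$ outside an event of probability $O(N^{-4})$. When they hold, exchanging the order of summation gives
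\[
a\sum_{i\in J}K_{\tau_i}\le a\sum_{j\in J}\big(n_{\tau'_j}-n_{\tau_j-}\big)\le C\rho\Big(\rho N\sqrt{s_1}+\sum_{s\in\Dc}\sqrt s\ \#\{j\in J:\tau'_j-\tau_j\ge s\}\Big).
\]
The left side is always at most $\alpha N$, and $\#\Dc\le C\log N$. So \eqref{eq:expo} yields
\[
\E\Xi\le T_N+C\rho\log N\,(1+\E\Xi).
\]
Since $\rho\log N=1/\log N$, it follows that $\E\Xi\le T_N+C$. The first bound in \eqref{eq:expo} finishes the proof.
\end{proof}

\subsection{Injections before time $T$}

Part (iii) follows from \eqref{eq:lower}, Proposition \ref{prop:late} and the next result.

\begin{proposition}\label{prop:early}
If $\phi$ vanishes after time $T$, then $\E S^\phi\le V^0_N+C(\log N)^{2/3}$.
\end{proposition}

For $\alpha=0$ the gain is at most $2\beta T$, by It\^o's formula for $1-e^{-2\beta x}$. So let $\alpha>0$. Until the final proof we consider the uncontrolled system, and write $\Sc=\Sc(\bY)$.

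Let $v(x)$ be the expected number of survivors when the solvent banks have capitals $x$. It is non-decreasing. On each open orthant it is harmonic for $\frac12\Delta+\beta\sum_i\partial_i$, and hence smooth. Therefore
\begin{equation}\label{eq:rep}
\E[\Sc\mid\Fc_t]=\E[\Sc\mid\Fc_0]+\sum_i\int_0^tD^i_s\,dB^i_s,
\end{equation}
where $D^i_t\ge0$ is the $i$-th derivative of $v$ at the current state, and $D^i_t=0$ after $\tau_i$. Equivalently, with $e_i$ the $i$-th unit vector,
\[
D^i_t=\lim_{\delta\downarrow0}\delta^{-1}\E\big[\Sc(\bY+\delta e_i\1_{(t,\infty)})-\Sc\bigm|\Fc_t\big].
\]
Earlier help is better than later help, so Fatou's lemma shows that $D^i$ is a supermartingale. Set
\[
D^*_t=\max_iD^i_t,\qquad H_t=a\sum_iD^i_t\le\alpha|D_t|/\sqrt N.
\]
Thus $D^*$ measures the value of helping the best chosen bank, and $H$ the value of lifting all banks by $a$. By \eqref{eq:conc} and the Burkholder--Davis--Gundy inequality,
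\begin{equation}\label{eq:BDG}
\Big\|\int_0^\infty|D_t|^2dt\Big\|_{L^p}\le C_pN,\qquad \Big\|\int_0^\infty H_t^2\,dt\Big\|_{L^p}\le C_p.
\end{equation}
We will bound $D^*$ in terms of $H$. This takes three lemmas.

\begin{lemma}\label{lem:harnack}
Let $b$ be non-decreasing and right-continuous, and let $\tau^x=\inf\{r\ge0:x+\beta r+B_r\le b_r\}$. For $0<\delta^2\le s\le1$ and $r\ge s$,
\[
\P(\tau^x\le r<\tau^{x+\delta})\le\frac{C\delta}{\sqrt s},\qquad \P(\tau^x\le s<\tau^{x+\delta})\le\frac{C\delta}{\sqrt s}\,\P(\tau^x\le2s),
\]
where $C$ depends only on $\beta$.
\end{lemma}

\begin{proof}
Write $y_r=x+\beta r+B_r$. If $\tau^x\le s/2$, then $y+\delta$ must survive for a further time $s/2$, starting at most $\delta$ above the barrier. By Lemma \ref{lem:life}, this case contributes at most $C\delta s^{-1/2}\P(\tau^x\le s/2)$.

In the other case $M-\delta\le y_{s/2}\le M$, where $M=\sup_{s/2\le t\le r}(b_t-y_t+y_{s/2})$ is independent of $y_{s/2}$. With $z=(M-x)/\sqrt s$, this has probability at most $C\delta s^{-1/2}\E e^{-z^2/2}$. The first bound follows.

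Now let $r=s$. Since $b$ is non-decreasing, $\tau^x\le2s$ whenever $y_{t+s}<b_t$ for some $t\in[s/2,s]$. This is the event $y_{3s/2}<M'$, where $M'$ is a copy of $M$ independent of $y_{3s/2}$. Hence
\[
\P(\tau^x\le2s)\ge\E\,\Nc\big((z-3\beta/2)/\sqrt{3/2}\big)\ge c\,\E e^{-z^2/2}.\qedhere
\]
\end{proof}

Fix a bank $i$. For $r\in[0,\infty]$, let $n^r$ be the minimal default count when bank $i$ is made to default at time $r$, regardless of its capital. For $r=\infty$ it never defaults. Put $\Sigma(r)=N-n^r_\infty$ and $b=an^\infty$. These objects depend only on the other paths. The principle \eqref{eq:comp} applies to them. It shows that $\Sigma$ is non-decreasing and that $n^r=n^\infty$ on $[0,r)$. It also shows that $\tau_i$ is the first time that $Y^i\le b$, and that $n=n^{\tau_i}$. In particular,
\[
\Sc=\Sigma(\tau_i).
\]
For a continuous function $h\ge0$ write $\Delta(h)=\Sc(\bY+ah)-\Sc(\bY-ah)\ge0$.

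\begin{lemma}\label{lem:swap}
Let $t<r\le\infty$ and $h\ge\1_{[t,r)}$. On the event $\{t<\tau_i\le r\}$,
\[
\Sigma(r)-\Sigma(t)\le\Delta(h)+2\cdot\1_{\{r=\infty\}}.
\]
\end{lemma}

\begin{proof}
The function $\nu=n^r+\1_{[t,r)}$ is non-decreasing. A path $Y^j+ah$ can meet $a\nu$ only when $Y^j$ meets $an^r$, and for $j=i$ this does not happen before $t$. So $\nu$ is a supersolution for $\bY+ah$. This gives $\Sc(\bY+ah)\ge\Sigma(r)-\1_{\{r=\infty\}}$.

Let $n^-$ and $\tau^-\le r$ be the default count and the default time of bank $i$ for $\bY-ah$. The function $\nu=n^-+\1_{[t,\tau^-)}$ is non-decreasing, and $Y^j\le a\nu$ implies $Y^j-ah\le an^-$. So $\nu$ is a supersolution for the system in which $i$ is made to default at time $t$. This gives $\Sigma(t)\ge\Sc(\bY-ah)-\1_{\{r=\infty\}}$.
\end{proof}

The next lemma replaces $\Delta(h)$ by a linear functional of $h$. Put $s_0=50\alpha^2N^{-1}\log N$.

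\begin{lemma}\label{lem:gauss}
Fix $t'\ge0$ and let $\E'=\E[\,\cdot\mid\Fc_{t'}]$. For Lipschitz, eventually constant $h$ vanishing on $[0,t']$, set $w(h)=\E'\int h'_tH_t\,dt$. If $h\ge0$, then $w(h)\ge0$. If moreover $\int(h')^2\le2/s_0$, then
\[
\E'\Delta(h)\le Cw(h)+CN^{-10},\qquad w(h)\le C\,\E'[\Sc(\bY+ah)-\Sc]+CN^{-10}.
\]
\end{lemma}

\begin{proof}
Let $\eps^2=Na^2\int(h')^2$ and $\xi=\eps^{-1}a\sum_i\int h'\,dB^i$. Then $\xi$ is standard normal, and $\bY-\xi ah/\eps$ is independent of $\xi$. Condition on this process and on $\Fc_{t'}$. Then $\Sc=F(\xi)$ and $\Sc(\bY\pm ah)=F(\xi\pm\eps)$, for a non-decreasing function $F$ with values in $[0,N]$. By \eqref{eq:rep} and Gaussian integration by parts,
\[
w(h)=\eps\,\E'[\xi\Sc]=\E'\int\eps\varphi(z)\,dF(z)\ge0.
\]
The two expectations in the statement have the same form, with $\eps\varphi(z)$ replaced by $\P(|\xi-z|\le\eps)$ and by $\P(z-\eps\le\xi\le z)$. For $|z|\le1/\eps$, these three weights are comparable up to absolute constants. For $|z|>1/\eps$ they are all at most $Ce^{-1/(2\eps^2)}\le CN^{-12}$.
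\end{proof}

We can now compare $D^*$ with $H$. The right side below does not involve the choice of a bank.

\begin{proposition}\label{prop:block}
Let $2s_0\le\lambda\le1$ and $u\ge\lambda$, and write $\E'=\E[\,\cdot\mid\Fc_{u-\lambda}]$. Then
\[
\E'\int_u^{u+\lambda}D^*_t\,dt\le C\big(\sqrt\lambda+N^{-1/3}\log N\big)(1+\bar H),\qquad\text{where }\bar H=\frac1\lambda\,\E'\int_{u-\lambda}^uH_t\,dt.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a short delay.} Let $\sigma=N^{-4/3}$ and $\bar D^i_t=\E[D^i_{t+\sigma}\mid\Fc_t]\le D^i_t$. Then $D^*_t\le\max_i\bar D^i_t+\sum_i(D^i_t-\bar D^i_t)$. Since $H$ is a non-negative supermartingale,
\[
\E'\int_u^{u+\lambda}\sum_i(D^i_t-\bar D^i_t)\,dt\le\frac1a\,\E'\int_u^{u+\sigma}H_t\,dt\le\frac\sigma a\,\bar H=CN^{-1/3}\bar H.
\]

\emph{Step 2: one bank.} Fix $t\in[u,u+\lambda]$ and a bank $i$ that is solvent at time $t$. Let $\Gc$ be generated by $\Fc_t$ and all the other paths. Let $\tau'$ be the first time that $Y^i+\delta\1_{(t+\sigma,\infty)}\le b$. This push increases the number of survivors by $\Sigma(\tau')-\Sigma(\tau_i)$.

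Given $\Gc$, the function $\Sigma$ is a constant plus a sum of unit steps. A step located at $r$ contributes $\P(\tau_i\le r<\tau'\mid\Gc)$, or the left limit of this quantity in $r$. It contributes nothing if $r\le t+\sigma$. Group the other steps according to whether $r>t+\lambda$ or $r\in(t+s/2,t+s]$, where $s$ runs over the numbers $2^{-k}\lambda\ge\sigma$, $k\ge0$. By Lemma \ref{lem:harnack}, for small $\delta$,
\begin{align*}
\delta^{-1}\E[\Sigma(\tau')-\Sigma(\tau_i)\mid\Gc]\le{}&C\sum_ss^{-1/2}\,\P(\tau_i\le t+2s\mid\Gc)\,\big(\Sigma(t+2s)-\Sigma(t)\big)\\
&+C\lambda^{-1/2}\big(\Sigma(\infty)-\Sigma(t)\big).
\end{align*}
Let $h_{t,s}$ be the trapezoid that equals $1$ on $[t,t+2s]$ and has linear ramps of width $s_0$ on both sides. For $s=\infty$ it has only the left ramp. Lemma \ref{lem:swap} and Fatou's lemma give
\[
\max_i\bar D^i_t\le C\,\E\Big[\sum_ss^{-1/2}\Delta(h_{t,s})+\lambda^{-1/2}\big(2+\Delta(h_{t,\infty})\big)\Bigm|\Fc_t\Big].
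\]

\emph{Step 3: integration in time.} By Lemma \ref{lem:gauss} and the linearity of $w$,
\[
\E'\int_u^{u+\lambda}\max_i\bar D^i_t\,dt\le Cw(g)+C\sqrt\lambda,\qquad g=\int_u^{u+\lambda}\Big(\sum_ss^{-1/2}h_{t,s}+\lambda^{-1/2}h_{t,\infty}\Big)dt.
\]
The function $g$ vanishes on $[0,u-s_0]$, and
\[
g\le\sum_ss^{-1/2}(2s+2s_0)+\sqrt\lambda\le C\big(\sqrt\lambda+s_0\sigma^{-1/2}\big)\le C\big(\sqrt\lambda+N^{-1/3}\log N\big).
\]
Let $g_0$ rise linearly from $0$ at time $u-\lambda$ to $1$ at time $u-\lambda/2$, and then stay at $1$. Then $g\le(\sup g)\,g_0$ and $w(g_0)\le2\bar H$. The positivity of $w$ gives $w(g)\le2(\sup g)\bar H$, which completes the proof.
\end{proof}

The term $N^{-1/3}\log N$ matters only at very small times. There \eqref{eq:BDG} is too weak, and we need a further estimate. The idea is as follows. If many banks default early, then each default has a small effect, because $\Sc$ has variance $O(N)$. If few banks default early, then an early lift concerns only a few banks.

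\begin{lemma}\label{lem:small}
We have $\E H_t\le N^{0.3}$ for all $t\ge500s_0$.
\end{lemma}

\begin{proof}
The function $\mu(t)=\E H_t$ is non-increasing, so $\mu(t)\le Ct^{-1/2}$ by \eqref{eq:BDG}. We use Lemma \ref{lem:gauss} with $t'=0$, averaged over $\Fc_0$, so that $w(h)=\int h'\mu$. Let $\Sigma$ and $b$ refer to bank $1$.

If $F$ is a symmetric function of the paths, then Bessel's inequality gives $N\operatorname{Var}\E[F\mid Y^1]\le\operatorname{Var}F$. Hence, for every event $E$ determined by $Y^1$,
\begin{equation}\label{eq:hajek}
\big|\E[F\mid E]-\E F\big|\le\Big(\frac{\operatorname{Var}F}{N\,\P(E)}\Big)^{1/2}.
\end{equation}
Take $F=\Sc$, and let $E$ be the event that $Y^1$ lies in $\Rc$ and stays above $\alpha$ after $t_A$. On $E\cap\{b_{t_A}\le\alpha x_0\}$ we have $\Sc=\Sigma(\infty)$. By \eqref{eq:reserve} and \eqref{eq:conc}, it follows that
\begin{equation}\label{eq:immortal}
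\E\Sigma(\infty)\le\E\Sc+C.
\end{equation}
Now set $p=N^{-0.55}$ and
\[
t_*=N^{-1/2}\wedge\inf\Big\{t\ge0:\P\big(\min_{[0,t]}Y\le0\big)\ge p\Big\}.
\]

\emph{Step 1: $\mu(t_*+s_0)\le Cp^{-1/2}$.} This is clear if $t_*=N^{-1/2}$. Otherwise $E=\{\min_{[0,t_*]}Y^1\le0\}$ has probability at least $p$. Let $h$ rise linearly from $0$ to $1$ on $[t_*,t_*+s_0]$ and then stay at $1$, and let $F=\Sc(\bY+ah)$. The Cameron--Martin formula and \eqref{eq:conc} with exponent $4$ give $\operatorname{Var}F\le CN$.

On $E$, bank $1$ defaults by time $t_*$ in the system $\bY+ah$, and the loss that it causes cancels the lift. So the count of the other defaults in that system is a supersolution for the system in which bank $1$ never defaults. Thus $F\le\Sigma(\infty)$ on $E$. By \eqref{eq:hajek} and \eqref{eq:immortal}, $\E F\le\E\Sc+Cp^{-1/2}$. Lemma \ref{lem:gauss} then gives $\mu(t_*+s_0)\le w(h)\le Cp^{-1/2}$.

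Since $p^{-1/2}=N^{0.275}$, this proves the lemma if $t_*\le400s_0$. Assume from now on that $t_*>400s_0$.

\emph{Step 2: $\mu(s_0)\le\mu(t_*+s_0)+CN^{1/4}$.} Put $t^*=t_*+2s_0\le1.005\,t_*$ and $E^+=\{\min_{[0,t^*]}Y^1\le N^{-1/2}\}$. Given $Z^1=z\sqrt{t_*}$, we have
\[
\P(E^+\mid Z^1)\le2\Nc\Big(1-\frac z{\sqrt{1.005}}\Big)\le C\,\Nc(-z-1)^{0.99}\le C\,\P\Big(\min_{[0,t_*]}Y^1\le0\Bigm|Z^1\Big)^{0.99}.
\]
By Jensen's inequality, $\P(E^+)\le Cp^{0.99}\le CN^{-0.54}$. So w.o.p.\ at most $N^{0.47}$ other paths go below $N^{-1/2}$ by time $t^*$. In that case $b_{t^*}\le aN^{0.47}<N^{-1/2}$ by \eqref{eq:comp}.

Let $\tilde\tau$ be the first time $r\ge t^*$ with $Y^1_r\le b_r$, and set $f=\E[\Sc\mid Y^1]$ and $\tilde f=\E[\Sigma(\tilde\tau)\mid Y^1]$. By \eqref{eq:immortal}, $f\le\tilde f\le\E f+C$. Since $\operatorname{Var}f\le C$, we get $\|\tilde f-f\|_{L^2}\le C$. Outside $E^+$ we have $\tilde f-f\le CN^{-9}$.

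Let $h$ be the trapezoid supported on $[0,t^*]$ with ramps of width $s_0$, and let $\xi=\int h'\,dB^1$. This variable is independent of $(Y^1_r)_{r\ge t^*}$, and hence of $\tilde f$. By symmetry and H\"older's inequality,
\[
w(h)=\alpha\,\E[\xi f]=\alpha\,\E[\xi(f-\tilde f)]\le C\|\xi\1_{E^+}\|_{L^2}+1\le Cs_0^{-1/2}\P(E^+)^{0.49}+1\le CN^{1/4}.
\]
Finally, $w(h)\ge\mu(s_0)-\mu(t_*+s_0)$ because $\mu$ is non-increasing. Together with Step 1, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:early}]
Under $\Q$ the controlled system is an uncontrolled one, driven by $W=B+A$. Let $D$ and $H$ refer to it. All the estimates above hold under $\Q$. By \eqref{eq:rep},
\[
\E S^\phi-V^0_N=\E\int_0^T\sum_i\phi^i_tD^i_t\,dt\le\E\int_0^TD^*_t\,dt.
\]
Put $u_0=1000s_0$. By the Cauchy--Schwarz inequality, \eqref{eq:girs} and \eqref{eq:BDG}, the interval $[0,u_0]$ contributes at most $C\sqrt{Nu_0}=C\sqrt{\log N}$.

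Let $\ell=1/\log N$. Cover $[u_0,T]$ by blocks $[u_j,u_{j+1}]$ of length $\lambda_j=\min(u_j/2,\ell)$, and put $u'_j=u_j-\lambda_j$. The stochastic integral $\int_{u'_j}^{u_{j+1}}\phi\cdot dW$ has quadratic variation at most $2\ell$. Hence $\Ec_{u_{j+1}}\le e^{10}\Ec_{u'_j}$ outside an event of $\Q$-probability at most $N^{-25}$. That event is negligible by H\"older's inequality, \eqref{eq:girs} and \eqref{eq:BDG}. So Proposition \ref{prop:block} gives
\begin{equation}\label{eq:blocks}
\E\int_{u_j}^{u_{j+1}}D^*_t\,dt\le C\big(\sqrt{\lambda_j}+N^{-1/3}\log N\big)\,\E_\Q\Big[\Ec_{u'_j}\Big(1+\frac1{\lambda_j}\int_{u'_j}^{u_j}H_t\,dt\Big)\Big]+CN^{-4}.
\end{equation}

If $\lambda_j\ge N^{-1/2}$, the term $N^{-1/3}\log N$ is smaller than $\sqrt{\lambda_j}$. There are $O(\log N)$ other blocks. For them $\Ec_{u'_j}\le e^{10}$ outside an event of $\Q$-probability at most $N^{-25}$, so the expectation in \eqref{eq:blocks} is at most $CN^{0.3}$ by Lemma \ref{lem:small}. On these blocks the term $N^{-1/3}\log N$ therefore contributes $o(1)$ in total.

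It remains to sum the terms with $\sqrt{\lambda_j}$. The intervals $[u'_j,u_j]$ have bounded overlap, and $t\wedge\ell\le2\lambda_j$ on the $j$-th one. With $\Ec^*=\sup_{t\le T}\Ec_t$, the sum is at most
\[
C\,\E_\Q\Big[\Ec^*\int_{u_0/2}^T\frac{1+H_t}{\sqrt{t\wedge\ell}}\,dt\Big]\le C\sqrt{T\log N}\ \E_\Q\Big[\Ec^*\Big(T+\int_0^\infty H_t^2\,dt\Big)^{1/2}\Big].
\]
Choose a fixed $q>1$ so close to $1$ that $e^{(q-1)T/2}\le(\log N)^{0.1}$. By Doob's inequality and \eqref{eq:girs}, $\|\Ec^*\|_{L^q(\Q)}\le C(\log N)^{0.1}$. H\"older's inequality and \eqref{eq:BDG} now bound the sum by $CT(\log N)^{0.6}\le C(\log N)^{2/3}$. This proves Proposition \ref{prop:early}, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} D. Aldous. ``Up the River'' game story. Unpublished note, 2002.

\bibitem{BGTZ} E. Bayraktar, G. Guo, W. Tang and Y. P. Zhang. Systemic robustness: a mean-field particle system approach. arXiv:2212.08518, 2022.

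\bibitem{BFH} T. Blore, D. G. M. Flynn and B. Hambly. Particle systems and the supercooled Stefan problem: Long time behaviour and fluctuations. arXiv:2611.17200, 2026.

\bibitem{CRR1} C. Cuchiero, C. Reisinger and S. Rigger. Optimal bailout strategies resulting from the drift controlled supercooled Stefan problem. arXiv:2111.01783, 2021.

\bibitem{CRR2} C. Cuchiero, C. Reisinger and S. Rigger. Implicit and fully discrete approximation of the supercooled Stefan problem in the presence of blow-ups. arXiv:2206.14641, 2022.

\bibitem{CRS} C. Cuchiero, S. Rigger and S. Svaluto-Ferro. Propagation of minimality in the supercooled Stefan problem. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process. Appl.} 125, 2015.

\bibitem{DNS} F. Delarue, S. Nadtochiy and M. Shkolnikov. Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness. \emph{Probab. Math. Phys.} 3, 2022.

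\bibitem{DT} A. Dembo and L.-C. Tsai. Criticality of a randomly-driven front. \emph{Arch. Ration. Mech. Anal.} 233, 2019.

\bibitem{HLS} B. Hambly, S. Ledger and A. S{\o}jmark. A McKean--Vlasov equation with positive feedback and blow-ups. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem{KRSS} V. Kaushansky, C. Reisinger, M. Shkolnikov and Z. Q. Song. Convergence of a time-stepping scheme to the free boundary in the supercooled Stefan problem. arXiv:2010.05281, 2020.

\bibitem{Mas} P. Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18, 1990.

\bibitem{Mun} S. Munoz. Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem. arXiv:2506.18741, 2025.

\bibitem{NS} S. Nadtochiy and M. Shkolnikov. Particle systems with singular interaction through hitting times: application in systemic risk modeling. \emph{Ann. Appl. Probab.} 29, 2019.

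\bibitem{TT} W. Tang and L.-C. Tsai. Optimal surviving strategy for drifted Brownian motions with absorption. \emph{Ann. Probab.} 46, 1597--1650, 2018.

\bibitem{QS} Quantitative stability of physical solutions to the supercooled Stefan problem with blow-ups. Preprint, arXiv:2612.35416, 2026.

\end{thebibliography}

\end{document}
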